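\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}\def\cS{{\mathcal S}}\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\E{{\mathbb E}}\def\F{{\mathbb F}}\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\sfH{\mathsf H}\def\oH{\overline{\mathsf H}}
\def\ee{{\mathbf e}}\def\eps{\varepsilon}\def\muST{\mu_{\mathrm{ST}}}
\def\vc{{\mathbf c}}\def\vh{{\mathbf h}}\def\vv{{\mathbf v}}
\def\le{\leqslant}\def\ge{\geqslant}

\title[The Sarnak conjecture for Kloosterman sums]
{The Sarnak Conjecture for Kloosterman Sums: Counterexamples and a Sharp Threshold}
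\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El Abdalaoui, Shparlinski and Steiner proved conditionally that Kloosterman
sums with a fixed parameter $a$ and a varying modulus do not correlate with
sequences of zero entropy. We show that this conclusion is false for every
$a\ne0$, and we locate the complexity at which it fails. For an explicit
$\beta<1$, some sequence of entropy dimension at most $\beta$ produces no
cancellation at all. Every sequence of smaller entropy dimension does produce
cancellation, unconditionally for almost all profinite $a$, and under a Chowla
type conjecture for each integer $a\ne 0$. In the vertical aspect, we prove the
Sarnak conjecture below the square-root range for composite squarefree moduli,
and for polynomial phases of degree $d\ge2$ we improve the exponent $2^{-d}$
to $1/(d^2-3d+4)$.
\end{abstract}

\keywords{Sarnak conjecture, Chowla conjecture, Kloosterman sum, entropy dimension}
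\subjclass[2020]{11L05, 11L07, 37B40}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Sarnak~\cite{Sarnak} conjectured that the M\"obius function is orthogonal to
every sequence produced by a dynamical system of zero topological entropy, and
showed that this follows from the Chowla conjecture. El Abdalaoui, Shparlinski
and Steiner~\cite{ASS} carried these questions over to Kloosterman sums. In the
{\it horizontal\/} aspect, where the modulus varies, their first theorem derives
an analogue of the Sarnak conjecture from an analogue of the Chowla conjecture.
In the {\it vertical\/} aspect, where the modulus is a large prime, their
results are unconditional.

Jiang and Lau~\cite{JL} have recently shown that one half of this Chowla
conjecture is false. That leaves the horizontal Sarnak conjecture undecided.
We disprove it, and we determine the class of systems for which it can be
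restored. We also strengthen both vertical theorems of~\cite{ASS}.

\subsection{Set-up}
Write $\ee(t)=\exp(2\pi it)$ and
$$
\cK_m(a)=\frac1{\sqrt m}\sum_{x\in(\Z/m\Z)^*}\ee\left(\frac{ax+\overline x}{m}\right),
$$
where the bar denotes the inverse to the relevant modulus. These sums are real,
and
\begin{equation}\label{eq:mult}
\cK_{mn}(a)=\cK_m(a\overline n^2)\cK_n(a\overline m^2),\qquad \gcd(m,n)=1.
\end{equation}
The bounds of Weil and Estermann, see~\cite[Equation~(1.1)]{ASS}, give
$|\cK_p(a)|\le2$ and $|\cK_{p^j}(a)|\le6$ for primes $p$.

The sum $\cK_m(a)$ makes sense for $a$ in the profinite completion
$\widehat\Z$, which we equip with its Haar probability measure. We call $a$
{\it admissible\/} if $\sum_{p\mid a}1/\log p<\infty$. Every nonzero integer is
admissible. So is almost every $a\in\widehat\Z$, as $\sum_p 1/(p\log p)$
converges.

For a fixed $z>0$ and a function $\xi:\N\to\C$ we put
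$$
K(m)=z^{\omega(m)}\cK_m(a),\quad
\sfH_{a,\xi}(M)=\sum_{m\le M}\xi(m)K(m),\quad
\oH_a(M)=\sum_{m\le M}|K(m)|,
$$
where $\omega(m)$ counts the distinct prime factors of $m$. The two
normalisations in~\cite{ASS} are $z=1$ and, for the starred sums, $z=1/2$.
(The starred sums are printed there with $|\cK_m(a)|$. We keep the sign, since
otherwise $\xi=1$ is a trivial counterexample.)

Let $d\muST(t)=(2\pi)^{-1}\sqrt{4-t^2}\,dt$ be the Sato--Tate measure on
$[-2,2]$, and let
$$
\theta(u)=\int|zt|^u\,d\muST(t)
=\frac{(2z)^u\,\Gamma((u+1)/2)}{\sqrt\pi\,\Gamma(u/2+2)},\qquad u\ge0 .
$$
Our results involve the constants
\begin{equation}\label{eq:const}
\begin{gathered}
\theta=\theta(1)=\frac{8z}{3\pi},\qquad
\sigma=\theta'(1)=\theta\left(\log(4z)-\frac43\right),\\
\kappa=1-\theta+\sigma,\qquad \beta=\frac1{1+\kappa}.
\end{gathered}
\end{equation}
Since $\kappa$ is the $\muST$-mean of $w\log w-w+1$ with $w=|zt|$, we have
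$\kappa>0$ and $\beta<1$. Numerically,
$$
\beta=0.8360\ldots\quad(z=1),\qquad\qquad \beta=0.7669\ldots\quad(z=1/2).
$$

\subsection{Notation}
The symbols $O$, $\ll$ and $o$ have their usual meaning. They may depend on $a$,
on $z$ and on anything declared to be fixed. The letter $p$ is reserved for
primes, $\sign 0=0$, and $L=\log M$ throughout.

\section{Main results}

\subsection{Previous results}
A {\it system\/} $(\cX,T)$ is a compact metric space with a homeomorphism. It
{\it produces\/} the functions $\xi(n)=f(T^nx)$, where $x\in\cX$ and
$f:\cX\to\C$ is continuous. The horizontal Sarnak conjecture is the assertion
that
\begin{equation}\label{eq:Sarnak}
\sfH_{a,\xi}(M)=o\left(\oH_a(M)\right)
\end{equation}
whenever $\xi$ is produced by a system of zero topological entropy. For $z=1/2$
it is the conclusion of~\cite[Theorem~2.4]{ASS}, whose hypothesis
is~\cite[Conjecture~2.2]{ASS}. For $z=1$ and periodic $\xi$, the Kuznetsov
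formula gives cancellation with a power saving, see~\cite{BM,Steiner}.

Improving on Fouvry and Michel~\cite{FM}, Xi~\cite{Xi} and Jiang and
Lau~\cite{JL} found the order of magnitude of absolute moments of Kloosterman
sums. In particular, by~\cite{JL}, $\oH_a(M)\asymp ML^{\theta-1}$ for each
integer $a\ne0$. Jiang and Lau deduce that the part
of~\cite[Conjecture~2.2]{ASS} about even exponents is false, and they prove a
corrected form of it. As far as we know, \eqref{eq:Sarnak} itself has remained
open.

A vector $\vh\in\Z^s$ is {\it normal modulo $p$\/} if some residue class modulo
$p$ contains an odd number of its entries. For such $\vh$, $N<p$ and
$g\in\R[X]$ of degree $d\ge1$, it is shown in~\cite[Theorem~2.7]{ASS} that
\begin{equation}\label{eq:old}
\sum_{n\le N}\ee(g(n))\prod_{i=1}^s\cK_p(n+h_i)
\ll N\left(\frac{p^{1/2}\log p}{N}\right)^{2^{-d}}.
\end{equation}
By~\cite[Theorem~2.8]{ASS}, we have $\sum_{n\le N}\cK_p(n)f(T^nx)=o(N)$ for
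systems of zero entropy, provided that $N<p$ and $N/p^{1/2}\to\infty$.

\subsection{New results in the horizontal aspect}
Let $r(H,\delta)$ be the least size of a set of points of $\cX$ such that every
orbit segment $x,Tx,\ldots,T^{H-1}x$ stays within $\delta$ of the segment of one
of them. Zero entropy means that $\log r(H,\delta)=o(H)$ for each $\delta>0$.
Such systems are graded by their (upper) {\it entropy dimension\/},
see~\cite{DHP},
$$
\sup_{\delta>0}\ \inf\{b>0:~r(H,\delta)\le\exp(H^b)\text{ for all large }H\}.
$$
A system of entropy dimension less than $1$ has zero entropy. If $r(H,\delta)$
grows polynomially, as it does for nilsystems, horocycle flows and automatic
sequences, then the entropy dimension is $0$.

Our first result shows that~\eqref{eq:Sarnak} fails as badly as it can, for
every normalisation.

\begin{theorem}\label{thm:false}
Fix $z>0$ and an admissible $a$, for example a nonzero integer. There is a set
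$\cS\subseteq\N$, on which $K$ does not vanish, whose consecutive elements
$m<m'$ satisfy $m'-m\ge(\log m)^{\kappa-o(1)}$, and for which
$$
\sum_{m\le M,\ m\in\cS}|K(m)|\sim\oH_a(M).
$$
The function $\xi(m)=\mathbf 1_\cS(m)\sign\cK_m(a)$ is produced by a system of
entropy dimension at most $\beta$, hence of zero entropy, and
$\sfH_{a,\xi}(M)\sim\oH_a(M)$.
\end{theorem}

The exponent $\kappa$ plays the role that $k\log k-k+1$ plays for the $k$-fold
divisor function in short intervals, see~\cite{Sun}. It is a known principle
that values on a sparse set can be interpolated by systems of zero entropy,
see~\cite{KLMPR}. The same principle gives counterexamples on the torus.

\begin{cor}\label{cor:distal}
Fix $z>0$, an admissible $a$ and an irrational $\alpha$. There is a continuous
$\phi:\R/\Z\to\R$ such that the distal system
$T(x,y)=(x+\alpha,y+\phi(x))$ on $(\R/\Z)^2$ produces a function $\xi$ with
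$|\xi|=1$ and $\sfH_{a,\xi}(M)\sim\oH_a(M)$.
\end{cor}

We now turn to systems of smaller complexity. The Chowla conjecture for the
M\"obius function says that its signs are equidistributed once its zeros are
prescribed, see~\cite{AKLR}. We use a quantitative version of this formulation.
For $y>0$, let $\chi_y(m)=\sign K(m)$ if $|K(m)|>y$, and $\chi_y(m)=0$
otherwise. For $\vc\in\{-1,0,1\}^H$ put
$$
N_y(\vc;M)=\#\{m\le M:~\chi_y(m+h)=c_h\text{ for }1\le h\le H\}.
$$

\begin{conj}\label{conj:Chowla}
Fix $z,A,\eps>0$ and an integer $a\ne0$. Then
$$
N_y(\vc;M)-N_y(\vc';M)\ll M\exp\left(-(\log M)^{1-\eps}\right),
$$
uniformly over $y>0$, $H\le(\log M)^A$ and $\vc,\vc'\in\{-1,0,1\}^H$ with the
same support.
\end{conj}

\begin{theorem}\label{thm:true}
Fix $z>0$. Consider the assertion that~\eqref{eq:Sarnak} holds for every $\xi$
produced by a system of entropy dimension less than $\beta$.
\begin{itemize}
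\item[(i)] It is true for almost all $a\in\widehat\Z$.
\item[(ii)] It is true for every integer $a\ne0$ for which
Conjecture~\ref{conj:Chowla} holds.
\end{itemize}
\end{theorem}

The exceptional set in~(i) does not depend on the system. Thus, for almost all
$a$, Theorems~\ref{thm:false} and~\ref{thm:true} show unconditionally that
$\beta$ is the exact threshold. Part~(ii) replaces~\cite[Theorem~2.4]{ASS}, and
by Theorem~\ref{thm:false} its conclusion is false with any larger constant in
place of $\beta$. We do not prove Conjecture~\ref{conj:Chowla}. For an
individual integer $a$, only the negative half of the picture is unconditional.

\subsection{New results in the vertical aspect}
The case of a prime $m$ in part~(i) of the next result
is~\cite[Theorem~2.8]{ASS}.

\begin{theorem}\label{thm:vert}
Fix $\eta>0$, a system $(\cX,T)$ of zero entropy and a continuous
$f:\cX\to\C$.
\begin{itemize}
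\item[(i)] Let $m=p_1\cdots p_t$ with primes $p_1>\ldots>p_t$, and put $p_2=1$
if $t=1$. If $m\to\infty$ and $N/\max\{p_1^{1/2},p_2,m^\eta\}\to\infty$, then,
uniformly in $x\in\cX$,
$$
\sum_{n\le N}\sign\cK_m(n)\,f(T^nx)=o(N).
$$
If $t$ is bounded, the same holds with $\cK_m(n)$ in place of its sign.
\item[(ii)] Fix $\lambda>0$ and let $p^\eta\le N<p$. For all but $O(p^{1/2})$
residues $b$ modulo $p$,
$$
\sup_{x\in\cX}\left|\sum_{n\le N}\cK_p(b+n)f(T^nx)\right|\le\lambda N .
$$
\end{itemize}
\end{theorem}

For a product of $t\ge3$ primes of similar size, part~(i) applies just above
$N=m^{1/t}$. Part~(ii) also contains~\cite[Theorem~2.8]{ASS}, because a sum
exceeding $2\lambda N$ at one residue creates $\gg N$ exceptional residues next
to it. We do not break the barrier $p^{1/2}$ for a prescribed interval and a
prime modulus.

Finally, we improve the exponent in~\eqref{eq:old} for every $d\ge2$.

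\begin{theorem}\label{thm:poly}
Fix $s\ge1$ and $d\ge2$. Uniformly over $N<p$, vectors $\vh\in\Z^s$ that are
normal modulo $p$, and $g\in\R[X]$ of degree at most $d$, we have
$$
\sum_{n\le N}\ee(g(n))\prod_{i=1}^s\cK_p(n+h_i)
\ll N\left(\frac{p^{1/2+o(1)}}{N}\right)^{1/(d^2-3d+4)}.
$$
\end{theorem}

\section{Preliminaries}

\subsection{Sums of Kloosterman sums in the horizontal aspect}
Let $U_j$ be the Chebyshev polynomial of the second kind. For $j\ge1$ and any
multiplicative character $\chi$ of $\F_p^*$, the work of Deligne and Katz gives
\begin{equation}\label{eq:Katz}
\sum_{x\in\F_p^*}\chi(x)U_j(\cK_p(x)/2)\ll jp^{1/2}.
\end{equation}
See~\cite[Example~13.6]{Katz}; the twist by $\chi$ affects neither the
irreducibility nor the Swan conductors of the sheaf.

\begin{lemma}\label{lem:ST}
Let $c\in\F_p^*$, and let $\cA,\cB$ be finite nonempty sets of integers prime to
$p$. Suppose that no residue class modulo $p$ contains more than a proportion
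$\lambda$ of either set. For any interval $I$, the proportion of
$(x,y)\in\cA\times\cB$ with $\cK_p(c\,\overline{xy}^2)\in I$ is
$\muST(I)+O(\lambda^{1/2}p^{1/4})$.

In particular, the values $\cK_p(cx^2)$, $x\in\F_p^*$, have discrepancy
$O(p^{-1/4})$ with respect to $\muST$, and so do the values $\cK_p(x)$,
$x\in\F_p$.
\end{lemma}

\begin{proof}
Expand $x\mapsto U_j(\cK_p(c\overline x^2)/2)$ in multiplicative characters.
By~\eqref{eq:Katz} the coefficients are $O(jp^{-1/2})$. By the Cauchy inequality
and orthogonality, the mean $S_j$ of $U_j(\cK_p(c\,\overline{xy}^2)/2)$ over
$\cA\times\cB$ is $O(j\lambda p^{1/2})$. Niederreiter's
inequality~\cite[Lemma~3]{Nied} bounds the discrepancy by
$O(1/R+\sum_{j\le R}|S_j|/j)$ for any $R\ge1$, and we optimise $R$. For the last
statement take $\cA=\cB=\{1,\ldots,p-1\}$, and then average over $c$.
\end{proof}

In the rest of this subsection $a$ is admissible. For integers $a$, the next
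two lemmas are covered by the sharper results of~\cite{JL}. We need profinite
$a$ as well, so we give short proofs, based on the approach of~\cite{FM}.

\begin{lemma}\label{lem:upper}
For fixed $u,v\ge0$, uniformly over $1\le h\le M$, we have
$$
\sum_{m\le M}|K(m)|^u|K(m+h)|^v\le ML^{\theta(u)+\theta(v)-2+o(1)},
$$
where a factor with exponent $0$ is omitted.
\end{lemma}

\begin{proof}
Let $C=\max\{1,6z\}$. Define $g_p(n)$ to be $1$,
$z|\cK_p(a\overline{(n/p)}^2)|$ or $C$, according as $p\nmid n$, $p\,\|\,n$ or
$p^2\mid n$. This function has period $p^2$, and by~\eqref{eq:mult}
$$
|K(n)|\le\prod_pg_p(n)\le C^{\omega(n)} .
$$
Write $g_p(m)^ug_p(m+h)^v=1+b_p(m)$. Then $b_p$ is bounded, and it vanishes
unless $p\mid m(m+h)$. Its mean value $B_p$ is always $O(1/p)$. If $p\nmid ah$,
Lemma~\ref{lem:ST} gives
$$
B_p=\frac{\theta(u)+\theta(v)-2}{p}+O(p^{-5/4}).
$$
Call a quantity negligible if it is $O(ML^{-A})$ for every fixed $A$. We use
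freely that $\sum_{n\le2M}A^{\omega(n)}\le ML^{O(1)}$ for fixed $A$.

Put $J=\lceil(\log L)^2\rceil$, $w=M^{1/(10J)}$ and
$\ell=\lceil\log L/\sqrt{\log\log L}\,\rceil$. We have
$\sum_{w<p\le2M}1/p\ll\log\log L$. So the number of $n\le2M$ with at least
$\ell$ distinct prime factors above $w$ is at most
$2M\,O(\log\log L)^\ell/\ell!$, which is negligible. By the Cauchy inequality,
so is the contribution of the terms in which $m$ or $m+h$ is such an integer. In
the other terms the primes above $w$ give a factor at most
$C^{(u+v)\ell}=L^{o(1)}$. It thus suffices to bound
$$
\sum_{m\le M}\prod_{p\le w}(1+b_p(m))=\sum_{q}\sum_{m\le M}\prod_{p\mid q}b_p(m),
$$
where $q$ runs over products of distinct primes $p\le w$.

The terms with $\omega(q)>J$ contribute at most
$2^{-J}\sum_{m\le M}\prod_p(1+2|b_p(m)|)$, which is negligible. If
$\omega(q)\le J$ then $q\le M^{1/10}$, and by periodicity the inner sum is
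$M\prod_{p\mid q}B_p+O(q^2M^{o(1)})$. We extend the sum of the main terms to all
$q$ at the negligible cost $2^{-J}M\prod_{p\le w}(1+2|B_p|)$. What remains is
$M\prod_{p\le w}(1+B_p)$. Since $\log\log w\sim\log L$ and
$\sum_{p\mid ah}1/p=o(\log L)$, the result follows.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\oH_a(M)\gg ML^{\theta-1}$ for large $M$.
\end{lemma}

\begin{proof}
For squarefree $n$ with no prime factor dividing $a$, let $g(n)$ be the mean of
$z^{\omega(n)}|\cK_n(ax^2)|$ over $x\in(\Z/n\Z)^*$. Put $g(n)=0$ for other $n$.
By~\eqref{eq:mult} and Lemma~\ref{lem:ST}, $g$ is multiplicative and
$g(p)=\theta+O(p^{-1/4})$ for $p\nmid a$. Hence
\begin{equation}\label{eq:g}
\sum_{n\le M^{0.01}}g(n)/n\gg L^\theta .
\end{equation}
Indeed, the sum of $g(n)/n$ over $M^\delta$-smooth $n$ is
$\asymp(\delta L)^\theta$, and the mean of $\log n$ with these weights is
$O(\delta L)$. So~\eqref{eq:g} follows from the Markov inequality with a small
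fixed $\delta$.

Take powers of two $P_1\in[M^{0.30},M^{0.31}]$ and
$P_2\in[M^{0.32},M^{0.33}]$. Given $n\le M^{0.01}$, let $N$ be the power of two
with $N\le n<2N$, and put $P_3=M/(16NP_1P_2)$. Thus
$M^{0.34}\le P_3\le M^{0.38}$. Call $n$ regular if, for $i=1,2,3$, each reduced
class modulo $n$ contains at least $P_i/(\varphi(n)L)$ primes $p\nmid a$ from
$(P_i,2P_i]$. Only $O(L)$ primes up to $M$ divide $a$. The
Bombieri--Vinogradov theorem, applied for each $N$, therefore shows that the sum
of $1/n$ over irregular $n$ is $O(L^{-A})$ for every fixed $A$. By the Cauchy
inequality, \eqref{eq:g} remains true for the sum over regular $n$.

Let $n$ be regular with $g(n)\ne0$. Choose three reduced classes modulo $n$, and
let $\cA_1,\cA_2,\cA_3$ be the corresponding sets of primes. For $p_i\in\cA_i$
we have $m=np_1p_2p_3\le M$ and
$$
\cK_m(a)=\cK_n(a\,\overline{p_1p_2p_3}^2)\prod_{i=1}^3\cK_{p_i}(a\overline{(m/p_i)}^2).
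$$
The first factor depends only on the three classes. Fix one $p_i$ and apply
Lemma~\ref{lem:ST} to the other two sets. As $\#\cA_j\ge P_jM^{-0.02}$, we may
take $\lambda=2M^{-0.28}$, and the error term is $o(1)$. Since
$\muST([-0.1,0.1])<0.07$, at least half of the triples have all three factors
$\cK_{p_i}$ of absolute value at least $0.1$. Summing over the classes, we find
that $n$ contributes $\gg ML^{-3}g(n)/n$ to $\oH_a(M)$. We now sum over regular
$n$ and over the $\gg L^2$ pairs $(P_1,P_2)$. No $m$ is counted twice, because
$p_1<p_2<p_3$ are its three largest prime factors.
\end{proof}

Consequently, almost all of $\oH_a(M)$ comes from terms of size
$L^{\sigma+o(1)}$.

\begin{cor}\label{cor:tails}
For each fixed $\eps>0$ there is $c>0$ with
$$
\sum_{n\le2M}\min\{|K(n)|,L^{\sigma-\eps}\}
+\sum_{\substack{n\le2M\\|K(n)|>L^{\sigma+\eps}}}|K(n)|\ll ML^{\theta-1-c}.
$$
\end{cor}

\begin{proof}
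For $0<u<1$, the terms of the two sums are at most
$L^{(\sigma-\eps)u}|K(n)|^{1-u}$ and $L^{-(\sigma+\eps)u}|K(n)|^{1+u}$,
respectively. Apply Lemma~\ref{lem:upper} with $v=0$, use
$\theta(1\pm u)=\theta\pm\sigma u+O(u^2)$, and take $u$ small.
\end{proof}

\subsection{Sign patterns}\label{sec:patterns}
Fix $0<\eps<1/20$ and put
$$
H=\lfloor L^{1+\kappa-8\eps}\rfloor,\qquad B=L^{1-3\eps},\qquad
I=[L^{\sigma-\eps},L^{\sigma+\eps}].
$$
A vector in $\{-1,0,1\}^H$ is {\it sparse\/} if it has at most $B$ nonzero
entries. Two sparse vectors are {\it adjacent\/} if they differ only in the sign
of one entry. For large $M$, the number of adjacent pairs is at most
\begin{equation}\label{eq:pairs}
B(2H+1)^B\le\exp(L^{1-2\eps}).
\end{equation}
Given a set $\cE\subseteq[1,2M]$ of integers, let $\widetilde\chi_y$ vanish on
$\cE$ and equal $\chi_y$ elsewhere. Define $\widetilde N_y(\vc)$ like
$N_y(\vc;M)$, with $\widetilde\chi_y$ in place of $\chi_y$. Let $D_y$ be the sum
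of $|\widetilde N_y(\vc)-\widetilde N_y(\vc')|$ over adjacent pairs. We call $M$
{\it $\eps$-balanced\/} for $a$ if there is a set $\cE$ with
\begin{equation}\label{eq:bal}
\#\cE\le M\exp(-L^{\eps/2})\qquad\text{and}\qquad
\int_ID_y\,dy\le M\exp(-L^{1/2}).
\end{equation}

\begin{lemma}\label{lem:key}
Let $a$ be admissible. There is $c>0$ such that, for large $\eps$-balanced $M$
and every nonempty $\cV\subseteq[-1,1]^H$ with $\#\cV\le\exp(L^{1-17\eps})$,
$$
\frac1H\sum_{m\le M}\max_{\vv\in\cV}\left|\sum_{h=1}^HK(m+h)v_h\right|\ll ML^{\theta-1-c}.
$$
\end{lemma}

\begin{proof}
We have $K(n)=\int_0^\infty\chi_y(n)\,dy$. By Corollary~\ref{cor:tails} we may
restrict this integral to $I$. By the Cauchy inequality,
Lemma~\ref{lem:upper} and~\eqref{eq:bal}, we may also replace $\chi_y$ by
$\widetilde\chi_y$. So it is enough to bound $H^{-1}\int_IW_y\,dy$, where
$$
W_y=\sum_{\vc}\widetilde N_y(\vc)\Psi(\vc),\qquad
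\Psi(\vc)=\max_{\vv\in\cV}|\vc\cdot\vv| .
$$
Put $\rho=L^{-\kappa}$. Then $\rho L^\sigma=L^{\theta-1}$ by~\eqref{eq:const},
and $\rho H\asymp L^{1-8\eps}$.

We first treat the vectors that are not sparse. Let $y\in I$ and
$w(m)=\sum_{h\le H}|\widetilde\chi_y(m+h)|$. Since
$\widetilde\chi_y(n)^2=|\widetilde\chi_y(n)|\le L^{\eps-\sigma}|K(n)|$,
Lemma~\ref{lem:upper} gives
$$
\sum_{m\le M}w(m)^2\le M\rho HL^{\eps+o(1)}+M(\rho H)^2L^{2\eps+o(1)}
\le M(\rho H)^2L^{2\eps+o(1)} .
$$
These vectors therefore contribute to $W_y$ at most
$$
\sum_{m\le M,\ w(m)>B}w(m)\le\frac1B\sum_{m\le M}w(m)^2\le M\rho HL^{-3\eps+o(1)}.
$$

The sparse vectors with a given support form a discrete cube. For any function
on a cube, the $\ell^1$ distance to its mean is at most the sum of its absolute
differences along the edges, as one sees by averaging over one coordinate at a
time. Since $\Psi\le H$, we may replace $\widetilde N_y$ by its mean on each
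cube at a total cost of at most $HD_y$.

For $\vc$ uniform on one cube and $t>0$, the inequality
$\cosh x\le\exp(x^2/2)$ gives
$\E\exp(\pm t\,\vc\cdot\vv)\le\exp(t^2B/2)$. By the Jensen inequality,
$\exp(t\,\E\Psi)\le2\#\cV\exp(t^2B/2)$. Optimising $t$, we get
$$
\E\Psi\le\sqrt{2B\log(2\#\cV)}\ll L^{1-10\eps}\ll\rho HL^{-2\eps}.
$$
Altogether, $W_y\ll M\rho HL^{-2\eps}+HD_y$. The interval $I$ has length at most
$L^{\sigma+\eps}$, so~\eqref{eq:bal} yields
$H^{-1}\int_IW_y\,dy\ll ML^{\theta-1-\eps}$.
\end{proof}

\begin{lemma}\label{lem:ae}
For almost all $a\in\widehat\Z$, every large power of two is $\eps$-balanced.
\end{lemma}

\begin{proof}
Put $Y=\exp(L^{1-\eps})$. Let $\cE$ consist of the $n\le2M$ that have no prime
factor $p>Y$ with $p\,\|\,n$. Such an $n$ is either $Y$-smooth or divisible by
the square of a prime above $Y$. The number of $Y$-smooth integers up to $X$ is
$O(X\exp(-\log X/(2\log Y)))$, see~\cite[Theorem~III.5.1]{Ten}. Hence $\cE$
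satisfies the first condition in~\eqref{eq:bal} for large $M$.

Let $\vc,\vc'$ be adjacent, differing at the place $j$. Then
$\widetilde N_y(\vc)-\widetilde N_y(\vc')=\sum_{m\le M}\Delta(m)$, where
$$
\Delta(m)=c_j\,\widetilde\chi_y(m+j)\prod_{h\ne j}\mathbf 1\{\widetilde\chi_y(m+h)=c_h\}.
$$
We estimate the mean of $\Delta(m)\Delta(m')$ over $a$. We may assume that
$m+j\notin\cE$, so $m+j=pn$ with $p>Y$ and $p\nmid n$. As $p>H$, it divides no
other $m+h$ with $1\le h\le H$. For all but $H(M/Y+1)$ values of $m'\le M$, it
divides none of $m'+1,\ldots,m'+H$ either.

For such $m'$, condition on the components of $a$ at all primes other than $p$.
This fixes every factor of $\Delta(m)\Delta(m')$ except $\chi_y(m+j)$. Also
$K(m+j)=\gamma\,\cK_p(a\overline n^2)$, where $\gamma\in\R$ is fixed and
$a\overline n^2$ is uniform in $\F_p$. Since $\muST$ is symmetric,
Lemma~\ref{lem:ST} shows that the conditional mean of $\chi_y(m+j)$ is
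$O(Y^{-1/4})$, uniformly in $\gamma$ and $y$. Therefore
$$
\E\,|\widetilde N_y(\vc)-\widetilde N_y(\vc')|^2\ll M^2Y^{-1/4}+HM(M/Y+1)\ll M^2Y^{-1/4}.
$$
With~\eqref{eq:pairs}, this gives
$$
\E\int_ID_y\,dy\ll ML^{\sigma+\eps}\exp\left(L^{1-2\eps}-L^{1-\eps}/8\right).
$$
So the second condition in~\eqref{eq:bal} fails with probability
$O(\exp(-L^{1/2}))$. This is summable over powers of two, and the
Borel--Cantelli lemma applies.
\end{proof}

\subsection{Sums of Kloosterman sums in the vertical aspect}
Let $F(n)=\prod_{i=1}^s\cK_p(cn+h_i)$, where $s$ is fixed, $p\nmid c$ and $\vh$
is normal modulo $p$. By~\cite[Corollary~1.6]{FKM}, in the form given
in~\cite[Lemma~3.3]{ASS}, we have
\begin{equation}\label{eq:FKM}
\max_{b\in\Z}\left|\sum_{n=1}^pF(n)\ee(bn/p)\right|\ll p^{1/2}.
\end{equation}
The same bound holds for $F(n)=U_j(\cK_p(cn)/2)$ with fixed $j\ge1$,
see~\cite{Michel}. By~\cite[Theorem~1.1]{FKMRRS}, a bounded $p$-periodic
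function satisfying~\eqref{eq:FKM} has sum $O(p^{1/2}\log(2+Np^{-1/2}))$ over
any interval of length $N\le p$. Hence, in both cases,
\begin{equation}\label{eq:short}
\sum_{n\le N}F(n)=o(N)\qquad\text{as }p\to\infty,\ N/p^{1/2}\to\infty .
\end{equation}

\begin{lemma}\label{lem:normal}
If $\vh\in\Z^s$ and $\vh'\in\Z^t$ are normal modulo $p>5^{s+t}$, then so is the
vector of all $st$ sums $h_i+h'_j$.
\end{lemma}

\begin{proof}
By the Dirichlet approximation theorem, after multiplication by a unit and
reduction modulo $p$, all entries lie in $[-p/5,p/5]$. Two sums are then
congruent only if they are equal. The Laurent polynomials $\sum_iX^{h_i}$ and
$\sum_jX^{h'_j}$ are nonzero over $\F_2$, and hence so is their product.
\end{proof}

The last lemma is a finite form of the argument of Sarnak and
Tao~\cite{Sarnak,Tao}, which is also used in~\cite{ASS}.

\begin{lemma}\label{lem:CS}
Let $(\cX,T)$ have zero entropy, let $f:\cX\to\C$ be continuous and let
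$\lambda>0$. There are $H,s,N_0\in\N$ and $\tau>0$ with the following property.
Suppose that $N\ge N_0$ and that $u:\Z\to[-1,1]$ satisfies
$$
\left|\sum_{n\le N}u(n+h_1)\cdots u(n+h_{2s})\right|\le\tau N
$$
for all $\vh\in\{1,\ldots,H\}^{2s}$ in which some value occurs an odd number of
times. Then $|\sum_{n\le N}u(n)f(T^nx)|\le\lambda N$ for all $x\in\cX$.
\end{lemma}

\begin{proof}
We may assume that $f$ takes values in $[-1,1]$. By uniform continuity there is
a set $\cV\subseteq[-1,1]^H$, with $\log\#\cV=o(H)$, that approximates every
vector $(f(T^hx))_{1\le h\le H}$ to within $\lambda/3$ in each entry. Put
$s=\lceil\log\#\cV\rceil+1$ and $\tau=(2s/H)^s$. At most $(2sH)^s$ vectors $\vh$
have all multiplicities even. Expanding the $2s$-th power, we get
$$
\frac1N\sum_{n\le N}\max_{\vv\in\cV}\left|\frac1H\sum_{h=1}^Hu(n+h)v_h\right|
\le(2\tau\#\cV)^{1/(2s)}\ll(s/H)^{1/2}.
$$
This is below $\lambda/3$ for large $H$. Averaging the original sum over the
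shifts $n\mapsto n+h$ changes it by at most $2H$, which is below $\lambda N/3$
for large $N$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:false}}
For $0<\eps<\kappa/2$, call $m\ge3$ an {\it $\eps$-peak\/} if $|K(m)|>|K(n)|$
for all $n\in\N$ with $0<|n-m|\le(\log m)^{\kappa-2\eps}$.

Suppose that $3\le m\le M$ and $m$ is not an $\eps$-peak. Then either
$|K(m)|\le L^{\sigma-\eps}$, or $|K(n)|>L^{\sigma-\eps}$ for some $n$ with
$0<|n-m|\le L^{\kappa-2\eps}$. By Corollary~\ref{cor:tails}, the $m$ of the
first kind contribute $O(ML^{\theta-1-c})$ to $\oH_a(M)$. By
Lemma~\ref{lem:upper} and~\eqref{eq:const}, those of the second kind contribute
at most
\begin{align*}
2L^{\eps-\sigma}\sum_{1\le h\le L^{\kappa-2\eps}}\ \sum_{m\le M}|K(m)K(m+h)|
&\le ML^{\kappa-\sigma+2\theta-2-\eps+o(1)}\\
&=ML^{\theta-1-\eps+o(1)} .
\end{align*}
By Lemma~\ref{lem:lower}, both contributions are $o(\oH_a(M))$.

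Put $\eps_j=\kappa/(j+2)$. Choose $3\le M_1<M_2<\ldots$ such that, for
$M\ge M_j$, the integers that are not $\eps_j$-peaks contribute at most
$\oH_a(M)/j$. Let $\cS$ be the union over $j$ of the sets of $\eps_j$-peaks in
$[M_j,M_{j+1})$. Clearly $K$ does not vanish on $\cS$. An $\eps_j$-peak is also
an $\eps_i$-peak for $i\le j$. Hence, for $M_j\le M<M_{j+1}$,
$$
\sum_{m\le M,\ m\notin\cS}|K(m)|\le\oH_a(M)/j+O(1).
$$
This proves both asymptotic formulas.

Set $G(m)=(\log m)^{\kappa-2\eps_j}$ for $m\in[M_j,M_{j+1})$. This function is
nondecreasing and equals $(\log m)^{\kappa-o(1)}$. If $m<m'$ lie in $\cS$, then
$m'-m>G(m)$, since otherwise each of $|K(m)|$ and $|K(m')|$ would exceed the
other.

Finally, extend $\xi$ by zero to $\Z$, and let $\cX\subseteq\{-1,0,1\}^\Z$ be
the closure of its orbit under the shift $T$. This system produces $\xi$. We
count the words of length $H$ in $\xi$. At most $\exp(H^\beta)+H+1$ distinct
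words start at positions up to $\exp(H^\beta)$. In a word that starts later, the
nonzero letters are at least $H^{\beta\kappa-o(1)}$ apart, so there are at most
$H^{1-\beta\kappa+o(1)}=H^{\beta+o(1)}$ of them. The number of such words is at
most $(2H+1)^{H^{\beta+o(1)}}$. In total there are at most
$\exp(H^{\beta+o(1)})$ words. For fixed $\delta$, the quantity $r(H,\delta)$ is
at most the number of words of length $H+O(1)$. Thus the entropy dimension is at
most $\beta$.

\subsection{Proof of Corollary~\ref{cor:distal}}
Choose $m_0<m_1<\ldots$ in $\cS$ such that all gaps of $\cS$ from $m_{j-1}$
onwards are at least $2^j$. We construct continuous functions
$\phi_j:\R/\Z\to[-2^{-j},2^{-j}]$ such that $\phi_j(n\alpha)=0$ for
$0\le n<m_{j-1}$ and
\begin{equation}\label{eq:interp}
\ee\left(\sum_{0\le n<m}(\phi_1+\ldots+\phi_j)(n\alpha)\right)=\sign K(m),
\qquad m\in\cS\cap(m_{j-1},m_j].
\end{equation}
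Suppose that $\phi_1,\ldots,\phi_{j-1}$ are given. We go through the pairs of
consecutive elements $m<m'$ of $\cS\cap[m_{j-1},m_j]$ in increasing order. For
$m\le n<m'$ we set $\phi_j(n\alpha)=c/(m'-m)$, with $|c|\le1/2$ chosen so
that~\eqref{eq:interp} holds at $m'$. This prescribes $\phi_j$ at finitely many
distinct points of the circle, and we interpolate linearly between them.

The sum $\phi=\sum_j\phi_j$ is continuous, and $T$ is distal, being a circle
extension of a rotation. Take $f(x,y)=\ee(y)$ and $\xi(m)=f(T^m(0,0))$. The
functions $\phi_i$ with $i>j$ vanish at the points used in~\eqref{eq:interp}.
Hence $\xi(m)=\sign K(m)$ for all $m\in\cS$ with $m>m_0$, and
Theorem~\ref{thm:false} gives the result.

\subsection{Proof of Theorem~\ref{thm:true}}
In both cases we may assume that $a$ is admissible and that, for each rational
$\eps\in(0,1/20)$, all large powers of two are $\eps$-balanced. In case~(i) this
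follows from Lemma~\ref{lem:ae}. In case~(ii) it follows from
Conjecture~\ref{conj:Chowla} and~\eqref{eq:pairs}, with $\cE=\varnothing$.

Let $\xi(n)=f(T^nx)$, where $(\cX,T)$ has entropy dimension less than some
$b<\beta$. We may assume that $f$ takes values in $[-1,1]$. Since
$(1+\kappa)b<1$, we can fix a rational $\eps\in(0,1/20)$ with
$(1+\kappa)b\le1-17\eps$. Given $\lambda>0$, choose $\delta>0$ such that $f$
changes by at most $\lambda$ between points at distance at most $\delta$.

For large $X$, let $M$ be the power of two in $[X,2X)$, and let $H$ be as in
Section~\ref{sec:patterns}. Then
$$
r(H,\delta)\le\exp(H^b)\le\exp(L^{1-17\eps}).
$$
So there is a set $\cV$ as in Lemma~\ref{lem:key} that approximates every vector
$(\xi(m+h))_{1\le h\le H}$ to within $\lambda$ in each entry. Since $H$ and
$\max_{n\le2M}|K(n)|$ are at most $M^{o(1)}$, that lemma gives
\begin{align*}
|\sfH_{a,\xi}(X)|
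&\le\frac1H\sum_{m\le X}\left|\sum_{h=1}^HK(m+h)\xi(m+h)\right|+M^{o(1)}\\
&\le\lambda\,\oH_a(X)+O(ML^{\theta-1-c}).
\end{align*}
The last term is $o(\oH_a(X))$ by Lemma~\ref{lem:lower}, and $\lambda$ is
arbitrary.

\subsection{Proof of Theorem~\ref{thm:vert}}
For part~(i) we use a qualitative form of the $q$-analogue of the van der Corput
method, see~\cite{WX}. Put $p=p_1$. Since $m$ is squarefree, $p\to\infty$.
Starting from $p_2,\ldots,p_t$, merge two factors as long as their product is at
most $m^\eta$. This gives $m/p=q_1\cdots q_J$ with $J\le2/\eta+1$ and
$q_j\le\max\{p_2,m^\eta\}=o(N)$. By~\eqref{eq:mult}, both $\sign\cK_m(n)$ and
$2^{-t}\cK_m(n)$ have the form
$$
u(n)=Q(\cK_p(cn))\prod_{j=1}^Jb_j(n).
$$
Here $p\nmid c$, the function $b_j:\Z\to[-1,1]$ has period $q_j$, and $Q(y)$ is
$\sign y$ or $y/2$.

By~\eqref{eq:short} for the polynomials $U_j$, the values $\cK_p(cn)$, $n\le N$,
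become equidistributed with respect to $\muST$. So we may replace $\sign$ by a
fixed odd polynomial bounded by $1$ on $[-2,2]$, at the cost of an arbitrarily
small multiple of $N$. We now assume that $Q$ is such a polynomial. By
Lemma~\ref{lem:CS}, it suffices to show that
$$
S=\frac1N\sum_{n\le N}\prod_iu(n+h_i)\to0
$$
for each fixed $\vh$ in which some value occurs an odd number of times.

Write $G(n)=\prod_iQ(\cK_p(c(n+h_i)))$. As $Q$ is odd, a product of this shape
over any normal vector is a linear combination of products covered
by~\eqref{eq:short}. This settles the case $J=0$.

For $J\ge1$, fix $R$, replace $n$ by $n+k_1q_1+\ldots+k_Jq_J$, and average over
$1\le k_j\le R$. This changes $S$ by $o(1)$. The factor coming from $b_j$ does
not depend on $k_j$. Hence $J$ applications of the Cauchy inequality give
$$
|S|^{2^J}\le\frac1{R^{2J}}\sum_{\substack{1\le k_{j,0},k_{j,1}\le R\\ j=1,\ldots,J}}
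\frac1N\sum_{n\le N}\ \prod_{\nu\in\{0,1\}^J}
G\left(n+\sum_{j=1}^Jk_{j,\nu_j}q_j\right)+o(1).
$$
Suppose that $k_{j,0}\ne k_{j,1}$ for all $j$. For large $p$, each pair
$(k_{j,0}q_j,k_{j,1}q_j)$ is then normal modulo $p$. By Lemma~\ref{lem:normal},
so is the full vector of shifts in the product, and the sum over $n$ is $o(N)$.
The other choices form a proportion at most $J/R$. Thus
$|S|^{2^J}\le J/R+o(1)$, and $R$ is arbitrary.

For part~(ii), apply Lemma~\ref{lem:CS} to $u(n)=\cK_p(b+n)/2$, with $\lambda/2$
in place of $\lambda$. Let $\vh$ be one of the finitely many vectors occurring
there, and put $F(n)=\prod_i\cK_p(n+h_i)$ and $k=\lceil1/\eta\rceil$. All but
$O(N^k)$ vectors in $\{1,\ldots,N\}^{2k}$ are normal modulo $p$. For large $p$,
Lemma~\ref{lem:normal} and~\eqref{eq:FKM} give
$$
\sum_{b=1}^p\left(\sum_{n\le N}F(b+n)\right)^{2k}\ll pN^k+p^{1/2}N^{2k}\ll p^{1/2}N^{2k}.
$$
So the hypothesis of Lemma~\ref{lem:CS} fails for only $O(p^{1/2})$ residues $b$.

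\subsection{Proof of Theorem~\ref{thm:poly}}
We replace Weyl differencing by the Vinogradov mean value theorem, as
Heath-Brown and Pierce~\cite{HBP} do for mixed character sums. We may assume
that $p$ is large and $N\ge p^{1/2}$. Put
$$
D=(d-1)(d-2)/2,\qquad k=D+1,\qquad U=\lceil Np^{-1/2}\rceil ,
$$
so that $2k=d^2-3d+4$. With $F(n)=\prod_i\cK_p(n+h_i)$, our sum is
$$
S=\frac1U\sum_{n\le N}W_n+O(U),\qquad W_n=\sum_{u=1}^UF(n+u)\ee(g(n+u)).
$$
We group the terms of $W_n^k$ by the power sums $u_1^j+\ldots+u_k^j$ for
$1\le j\le d-2$. There are $O(U^D)$ groups, so the Cauchy inequality gives
$$
|W_n|^{2k}\ll U^D\sum_{\mathbf u,\vv}\ \prod_{i=1}^kF(n+u_i)F(n+v_i)\,
\ee\left(g(n+u_i)-g(n+v_i)\right).
$$
The sum runs over $\mathbf u,\vv\in\{1,\ldots,U\}^k$ with
$\sum_iu_i^j=\sum_iv_i^j$ for $1\le j\le d-2$. Since $k>D$, the Vinogradov mean
value theorem~\cite{BDG} shows that there are at most $U^{2k-D}p^{o(1)}$ such
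pairs. (For $d\le3$ this is trivial.)

For each such pair, the Taylor formula shows that
$\sum_i(g(n+u_i)-g(n+v_i))$ has degree at most $1$ in $n$. If
$(\mathbf u,\vv)$ is normal modulo $p$, then Lemma~\ref{lem:normal},
\eqref{eq:FKM} and completion, see~\cite[Section~12.2]{IK}, bound the sum over
$n\le N$ by $O(p^{1/2}\log p)$. The other $O(U^k)$ pairs contribute $O(N)$ each.
Hence
$$
\sum_{n\le N}|W_n|^{2k}\ll U^{2k-1}N+U^{2k}p^{1/2+o(1)}\ll U^{2k}p^{1/2+o(1)} .
$$
By the H\"older inequality, $S\ll N(p^{1/2+o(1)}/N)^{1/(2k)}+U$. The first term
dominates, because $U\ll N^{1/2}$.

\end{document}
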